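\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ulim}[2]{\mathop{#1\text{-}\mathrm{lim}}_{#2}}

\title{Iterated differences, odd generalized polynomials\\ and a characterization of pro-nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
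Bergelson and Zelada proved that if $v$ is an odd real polynomial of degree at most $2\ell-1$, then $\{n\in\N\mid\|v(n)\|<\epsilon\}$ meets every set of $\ell$-th iterated differences. We extend this theorem, with the same optimal $\ell$, to odd generalized polynomials and to $2\ell$-step nilsystems, where it says that $T^nx$ comes close to $T^{-n}x$ along every such set. We then prove a converse: a minimal distal system has the finitary form of this property if and only if it is an inverse limit of $2\ell$-step nilsystems. Distality cannot be dropped, and the finitary form can be weakened to the infinitary one exactly when $\ell=1$.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we carry a diophantine theorem of Bergelson and Zelada \cite{BZ} from odd polynomials to odd generalized polynomials and to orbits on nilmanifolds. We also show that the resulting statement characterizes inverse limits of nilsystems.

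Iterated differences are defined by $\partial(n_1,n_2)=n_2-n_1$ and
$$\partial(n_1,\dots,n_{2^{\ell+1}})=\partial(n_{2^\ell+1},\dots,n_{2^{\ell+1}})-\partial(n_1,\dots,n_{2^\ell}).$$
For a finite or infinite sequence $(n_k)$ of integers, put
$$D_\ell((n_k))=\{\partial(n_{k_1},\dots,n_{k_{2^\ell}})\mid k_1<\dots<k_{2^\ell}\}.$$
Following \cite{BZ}, we call a set $E\subseteq\N=\{1,2,\dots\}$
\begin{itemize}
\item $\Delta_\ell^*$ if it meets $D_\ell((n_k))$ for every infinite increasing sequence $(n_k)$ in $\N$;
\item $\Delta_{\ell,r}^*$, where $r\geq 2^\ell$, if it meets every set $D_\ell((n_k)_{k=1}^r)$ contained in $\N$;
\item $\Delta_{\ell,0}^*$ if it is $\Delta_{\ell,r}^*$ for some $r$.
\end{itemize}
Every $\Delta_{\ell,0}^*$ set is $\Delta_\ell^*$. For $v:\Z\to\R$ write $\mathcal R(v,\epsilon)=\{n\in\N\mid\|v(n)\|<\epsilon\}$, where $\|y\|=\operatorname{dist}(y,\Z)$.

\begin{thm}[{\cite[Theorems 1.2, 3.8 and 4.1]{BZ}}]\label{BZthm}
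Given $\ell\in\N$ and $\epsilon>0$, there is $r$ such that $\mathcal R(v,\epsilon)$ is $\Delta_{\ell,r}^*$ for all odd real polynomials $v$ of degree at most $2\ell-1$. If an odd polynomial $v$ has larger degree and an irrational leading coefficient, then some $\mathcal R(v,\epsilon)$ is not $\Delta_\ell^*$.
\end{thm}

Our first result allows rounding. Let $[y]=\lfloor y+\frac12\rfloor$ be the integer nearest to $y$. Let $\G_0,\G_1,\G_2,\dots$ be the smallest families of functions $\Z\to\R$ such that:
\begin{enumerate}[(1)]
\item the real constants lie in $\G_0$, and the function $n$ lies in $\G_1$;
\item $\G_d\subseteq\G_{d+2}$, $\ \G_d+\G_d\subseteq\G_d$ and $\G_d\cdot\G_e\subseteq\G_{d+e}$;
\item if $f\in\G_d$, then $[f]\in\G_d$.
\end{enumerate}
We call the members of $\G_{2\ell-1}$ \emph{odd generalized polynomials of degree at most $2\ell-1$}. For example, $\alpha n[\beta n[\gamma n]]+\delta[\lambda n^3]\in\G_3$. The \emph{length} of $f\in\G_d$ is the least number of applications of these rules that produces it.

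\begin{thm}\label{GP}
Given $\ell,L\in\N$ and $\epsilon>0$, there is $r$ such that $\mathcal R(v,\epsilon)$ is $\Delta_{\ell,r}^*$ for all $v\in\G_{2\ell-1}$ of length at most $L$.
\end{thm}

\begin{rem}
By Theorem \ref{BZthm}, the degree bound is optimal. Oddness has to be imposed on the formula and not just on the function. Indeed, for irrational $\alpha$ the function $v(n)=\frac12(\lfloor n\alpha\rfloor-\lfloor -n\alpha\rfloor)$ is odd, but $\|v(n)\|=\frac12$ for all $n\ne0$.
\end{rem}

We turn to dynamics. A \emph{system} $(X,T)$ is a homeomorphism $T$ of a compact metric space $(X,\rho)$. An \emph{$s$-step nilsystem} is a translation on $G/\Gamma$, where $G$ is an $s$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. An \emph{$s$-step pro-nilsystem} is an inverse limit of minimal $s$-step nilsystems.

Return times in a nilsystem need not be $\Delta_\ell^*$, because the sets $\mathcal R(n^2\alpha,\epsilon)$ need not be \cite{BZ}. For odd $v$, however, $\|v(n)\|$ is the distance in $\T=\R/\Z$ between $v(n)/2$ and $v(-n)/2$. This suggests comparing the times $n$ and $-n$. Put
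$$\mathcal S(x,\epsilon)=\{n\in\N\mid\rho(T^nx,T^{-n}x)<\epsilon\}.$$
We say that $x$ is \emph{$\Delta_\ell^*$-symmetric} (respectively, \emph{$\Delta_{\ell,0}^*$-symmetric}) if $\mathcal S(x,\epsilon)$ is $\Delta_\ell^*$ (respectively, $\Delta_{\ell,0}^*$) for every $\epsilon>0$.

\begin{thm}\label{Nil}
Let $(X,T)$ be a minimal $2\ell$-step nilsystem. For every $\epsilon>0$ there is $r$ such that $\mathcal S(x,\epsilon)$ is $\Delta_{\ell,r}^*$ for all $x\in X$.
\end{thm}

We prove a more general statement on polynomial orbits, Theorem \ref{PolyNil}, whose case $X=\T$ is the first half of Theorem \ref{BZthm}. The bound $2\ell$ is sharp in every nilsystem and at every point:

\begin{thm}\label{Converse}
A minimal nilsystem with at least one $\Delta_\ell^*$-symmetric point is isomorphic to a $2\ell$-step nilsystem.
\end{thm}

It is then natural to ask whether symmetry by itself forces nilpotent structure. Recall that a system is \emph{distal} if $\inf_n\rho(T^nx,T^ny)>0$ whenever $x\neq y$.

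\begin{thm}\label{Char}
For a minimal distal system $(X,T)$ and $\ell\in\N$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $(X,T)$ is a $2\ell$-step pro-nilsystem.
\item For every $\epsilon>0$ there is $r$ such that $\mathcal S(x,\epsilon)$ is $\Delta_{\ell,r}^*$ for all $x\in X$.
\item The set of $\Delta_{\ell,0}^*$-symmetric points is not meager.
\end{enumerate}
When $\ell=1$, they are also equivalent to:
\begin{enumerate}[(iv)]
\item The set of $\Delta_\ell^*$-symmetric points is not meager.
\end{enumerate}
\end{thm}

Both restrictions in this theorem are necessary. For every $\ell\ge2$ there is a minimal distal system satisfying (iv) but not (i), and there is a minimal non-distal system satisfying (ii) for all $\ell$. Without distality, (iii) still implies that $X$ is an almost one-to-one extension of a $2\ell$-step pro-nilsystem (Theorem \ref{Minimal}).

Theorem \ref{GP} also extends the Khintchine-type theorem \cite[Theorem 1.7]{BZ} to generalized polynomials. A set is \emph{A-$\Delta_{\ell,0}^*$} if its union with some set of zero upper Banach density is $\Delta_{\ell,0}^*$.

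\begin{thm}\label{Khin}
Let $v\in\G_{2\ell-1}$ be integer valued, and let $(X,\mathcal A,\mu,T)$ be an invertible probability preserving system. For all $A\in\mathcal A$ and $\epsilon>0$, the set
$$\{n\in\N\mid\mu(A\cap T^{-v(n)}A)>\mu^2(A)-\epsilon\}$$
is A-$\Delta_{\ell,0}^*$.
\end{thm}

The closest earlier results concern sums rather than differences. IP-recurrence of generalized polynomials was studied in \cite{BHKM}. Bergelson and Leibman \cite{BL} proved IP$_r^*$-recurrence for a class of generalized polynomials and for nilsystems, and used it to characterize inverse limits of nilsystems of unrestricted step. We borrow from \cite{BL} the plan of making a generalized polynomial agree with an ordinary one on a substructure. Their results do not imply ours, since IP$_r^*$ sets need not be $\Delta_\ell^*$ \cite[Section 8]{BZ}. Other characterizations of pro-nilsystems appear in \cite{HKM,HSY,Do,QZ}.

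Behind Theorem \ref{Nil} lies the law of Mal'cev and Neumann--Taylor \cite{Ma,NT}: the two Thue--Morse words of length $2^\ell$ agree in every $\ell$-step nilpotent group. Combined with Donoso's theorem that the Ellis group of an $s$-step nilsystem is $s$-step nilpotent \cite{Do}, that law would give $\Delta_\ell^*$-symmetry for $\ell$-step nilsystems. Theorem \ref{Nil} doubles this range and is finitary. The proof of Theorem \ref{Char} uses theorems of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} and of Veech \cite{Ve}.

Section \ref{SecPrelim} contains background on ultrafilters and the cancellation lemma from which Theorems \ref{GP} and \ref{Nil} are derived in Section \ref{SecDio}. Theorem \ref{Converse} is proved in Section \ref{SecConv} and Theorem \ref{Char} in Section \ref{SecChar}. Section \ref{SecApp} treats measure preserving systems, and Section \ref{SecEx} gives the two counterexamples.

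\section{$\beta\Z$, $\Delta_\ell^*$ sets and Thue--Morse signs}\label{SecPrelim}

We use the semigroup $(\beta\Z,+)$ of ultrafilters on $\Z$; see \cite{HS}. For a system $(X,T)$ and $p\in\beta\Z$, let $T^px=\ulim{p}{n}T^nx$. Then $T^{p+q}=T^pT^q$. For $k\in\Z$, let $kp$ be the image of $p$ under $n\mapsto kn$. The map $p\mapsto-p$ is an automorphism of $\beta\Z$. As in \cite{BZ}, set $p_0=p$ and $p_{j+1}=-p_j+p_j$. Define words in two letters $a,b$ by
$$U_0=a,\qquad V_0=b,\qquad U_{j+1}=V_jU_j,\qquad V_{j+1}=U_jV_j.$$
By induction, $T^{p_\ell}=U_\ell(T^p,T^{-p})$ and $T^{-p_\ell}=V_\ell(T^p,T^{-p})$.

\begin{lem}\label{Words}
A point $x$ is $\Delta_\ell^*$-symmetric if and only if $T^{p_\ell}x=T^{-p_\ell}x$ for all $p\in\beta\Z$.
\end{lem}
\begin{proof}
By \cite[Corollary 2.6]{BZ}, the $\Delta_\ell^*$ sets are those belonging to $p_\ell$ for all non-principal $p\in\beta\N$. So $x$ is $\Delta_\ell^*$-symmetric exactly when the identity holds for these $p$. The other $p$ add nothing, because $(-p)_\ell=-p_\ell$, and $p_\ell=0$ for principal $p$.
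\end{proof}

Define sign vectors by $t^{(0)}=(1)$ and $t^{(j+1)}=(-t^{(j)},t^{(j)})$. When $\ell$ is fixed, we write $N=2^\ell$ and $t^{(\ell)}=(t_1,\dots,t_N)$, so that $\partial(n_1,\dots,n_N)=\sum_jt_jn_j$.

A \emph{composition} is a tuple $a=(a_1,\dots,a_s)$ of positive integers. Its weight is $|a|=a_1+\dots+a_s$. The corresponding monomial quasisymmetric function of a finite vector $c$ is
$$M_a(c)=\sum_{j_1<\dots<j_s}c_{j_1}^{a_1}\cdots c_{j_s}^{a_s},\qquad M_\emptyset=1.$$

\begin{lem}\label{TM}
If $|a|$ is odd and $|a|\le2\ell-1$, then $M_a(t^{(\ell)})=0$.
\end{lem}
\begin{proof}
For $\ell=0$ there is nothing to prove. Assume the claim for $\ell$, and let $|a|\le2\ell+1$ be odd. Summing over the ways to cut $a$ into an initial part $a'$ and a final part $a''$, we have
$$M_a(t^{(\ell+1)})=\sum_{a=a'a''}(-1)^{|a'|}M_{a'}(t^{(\ell)})M_{a''}(t^{(\ell)}).$$
The two terms with an empty part cancel. In any other term, one part has even weight at least $2$. The other part then has odd weight at most $2\ell-1$, so the term vanishes.
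\end{proof}

Let $I^{(N)}$ be the family of $N$-element subsets of $I$. For $K=\{k_1<\dots<k_N\}\subseteq\{1,\dots,r\}$, let $t_K\in\Z^r$ have entry $t_j$ in position $k_j$ and zeros elsewhere. Given $n_1,\dots,n_r\in\Z$, put
$$n_K=t_K\cdot(n_1,\dots,n_r)=\partial(n_{k_1},\dots,n_{k_N}).$$

\begin{lem}\label{Ramsey}
Given $\ell\in\N$, $m\geq N$ and $\delta>0$, there is $r$ with the following property. For every $Q\in\R[x_1,\dots,x_r]$ of degree at most $2\ell$ with coefficients in $[-1,1]$, there is an $m$-element set $I\subseteq\{1,\dots,r\}$ such that
$$|Q(t_K)-Q(-t_K)|<\delta\quad\text{for all }K\in I^{(N)}.$$
\end{lem}
\begin{proof}
Cut $[-1,1]$ into intervals of length at most $\eta$. For each composition $a=(a_1,\dots,a_s)$ of odd weight at most $2\ell-1$, color $\{i_1<\dots<i_s\}$ by the interval containing the coefficient of $x_{i_1}^{a_1}\cdots x_{i_s}^{a_s}$ in $Q$. If $r$ is large in terms of $\ell,m,\eta$, Ramsey's theorem gives an $m$-element set $I$ that is homogeneous for all these colorings. Let $\theta_a$ be a point of the interval obtained for $a$.

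Monomials of even degree do not contribute to $Q(t_K)-Q(-t_K)$. Hence, for $K\in I^{(N)}$, this number is within $2\eta\binom{N+2\ell}{2\ell}$ of $2\sum_a\theta_aM_a(t^{(\ell)})$. The last sum is $0$ by Lemma \ref{TM}. It remains to take $\eta$ small.
\end{proof}

\section{Diophantine inequalities along iterated differences}\label{SecDio}

\subsection{Odd generalized polynomials}

Let $\mathcal P_d$ be the space of real polynomials in $x_1,\dots,x_r$ all of whose monomials have degree in $\{d,d-2,d-4,\dots\}$.

\begin{prop}\label{Straighten}
Given $\ell,L\in\N$ and $m\ge N$, there is $r$ with the following property. If $f\in\G_d$ has length at most $L$, $d\le2\ell-1$, and $n_1,\dots,n_r\in\Z$, then there are an $m$-element set $I\subseteq\{1,\dots,r\}$ and $P\in\mathcal P_d$ such that
\begin{equation}\label{Rep}
f(n_K)=P(t_K)\quad\text{for all }K\in I^{(N)}.
\end{equation}
\end{prop}
\begin{proof}
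We start with $I=\{1,\dots,r\}$ and follow the construction of $f$, shrinking $I$ when necessary. No rule lowers the index $d$, so every intermediate index is at most $2\ell-1$. A constant satisfies \eqref{Rep} with constant $P$, and the function $n$ satisfies it with $P=\sum_kn_kx_k$. The operations in rule (2) can be applied to the polynomials without changing $I$.

Consider rule (3), and suppose that $f$, $P$ and $I$ satisfy \eqref{Rep}. Write $P=P'+Q$ with $P',Q\in\mathcal P_d$, where $P'$ has integer coefficients and $Q$ has coefficients in $[-\frac12,\frac12]$. Then
$$[f(n_K)]=P'(t_K)+[Q(t_K)].$$

If $d$ is odd, then $Q(-t_K)=-Q(t_K)$. By Lemma \ref{Ramsey}, applied to the variables indexed by $I$, we can shrink $I$ so that $|Q(t_K)|<\frac12$ for all $K\in I^{(N)}$. Then $P'$ represents $[f]$.

If $d$ is even, note that $|Q(t_K)|\le\binom{N+2\ell}{2\ell}$. By Ramsey's theorem we can shrink $I$ so that $[Q(t_K)]$ takes a single value $\kappa$ on $I^{(N)}$. Then $P'+\kappa\in\mathcal P_d$ represents $[f]$.

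There are at most $L$ shrinkings. In each, the size of $I$ needed beforehand depends only on $\ell$ and on the size wanted afterwards. So $r$ depends only on $\ell$, $L$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GP}]
Apply Proposition \ref{Straighten} to $v$, with $m$ large in terms of $\ell$ and $\epsilon$, and write $P=P'+Q$ as above. Since $Q$ is odd, Lemma \ref{Ramsey} gives $K\in I^{(N)}$ with $|Q(t_K)|<\epsilon$. Hence $\|v(n_K)\|<\epsilon$.
\end{proof}

\subsection{Polynomial orbits on nilmanifolds}

We use the following standard facts \cite{HK,Le1}. Nilsystems are distal. An orbit closure in an $s$-step nilsystem is a minimal, uniquely ergodic $s$-step nilsystem. A minimal $s$-step nilsystem is isomorphic to a subsystem of an $s$-step nilsystem whose group is connected and simply connected; see \cite[1.11]{Le1} and \cite[Appendix B]{KLRT}.

Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\g$ and a discrete cocompact subgroup $\Gamma$. The set $\log\Gamma$ spans a rational structure on $\g$ and is contained in a lattice of $\g$ consisting of rational vectors. A closed connected subgroup is \emph{rational} if its Lie algebra is rational, or equivalently if it meets $\Gamma$ in a cocompact subgroup. The terms of the lower central series are rational \cite[Chapter 5]{CG}.

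A \emph{filtration of degree $s$} is a chain $G=G_0=G_1\supseteq\dots\supseteq G_{s+1}=\{1\}$ of rational subgroups with $[G_i,G_j]\subseteq G_{i+j}$. Let $\g_i$ be the Lie algebra of $G_i$. A map $g:\Z^r\to G$ is \emph{adapted} if
$$\log g(x)=\sum_{|\mu|\le s}x^\mu\xi_\mu\quad\text{with }\xi_\mu\in\g_{|\mu|},$$
where $\mu$ runs over multi-indices. By the Baker--Campbell--Hausdorff formula, the adapted maps form a group under pointwise multiplication. The following factorization is standard (cf.\ \cite[Lemma C.1]{GTZ}). We include the proof because we need a bound independent of $r$.

\begin{lem}\label{Factor}
Fix a filtration and a norm on $\g$. There is $C$ such that, for every $r$, each adapted $g:\Z^r\to G$ factors as $g=h\gamma$, where $h$ and $\gamma$ are adapted, $\gamma$ takes values in $\Gamma$, and the coefficients of $\log h$ have norm at most $C$. If $g(0)=1$, we may take $h(0)=\gamma(0)=1$.
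\end{lem}
\begin{proof}
Choose compact sets $C_j\subseteq G_j$ containing $1$ with $G_j=C_j(\Gamma\cap G_j)$. List the multi-indices $\mu$ with $|\mu|\le s$ in order of non-decreasing $|\mu|$. The logarithm of an adapted map $f$ can be written as $\sum_\nu\binom x\nu\eta_\nu$ with $\eta_\nu\in\g_{|\nu|}$, and $\binom\mu\nu=0$ whenever $\mu$ precedes $\nu$. Therefore, if $f(\nu)=1$ for all $\nu$ preceding $\mu$, then $\eta_\nu=0$ for these $\nu$, and $f(\mu)=\exp\eta_\mu\in G_{|\mu|}$.

Start with $f=g$ and treat the indices in order. At $\mu$, write $f(\mu)=c_\mu\gamma_\mu$ with $c_\mu\in C_{|\mu|}$ and $\gamma_\mu\in\Gamma\cap G_{|\mu|}$, taking both to be $1$ if $f(\mu)=1$. Replace $f(x)$ by
$$c_\mu^{-\binom x\mu}f(x)\,\gamma_\mu^{-\binom x\mu}.$$
This map is adapted, and it equals $1$ at $\mu$ and at all earlier indices. At the end $f$ is identically $1$. So $g=h\gamma$ with $h(x)=\prod_\mu c_\mu^{\binom x\mu}$ and $\gamma$ adapted and $\Gamma$-valued.

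A monomial of $\log h$ involves at most $s$ variables, and its coefficient does not change when the other variables are set to $0$. After this substitution at most $\binom{2s}s$ factors of $h$ remain, which gives the bound.
\end{proof}

\begin{thm}\label{PolyNil}
Fix a filtration of degree $2\ell$ on $G$ and a compatible metric $\rho$ on $G/\Gamma$. For every $\epsilon>0$ there is $r$ such that, for all adapted $g:\Z\to G$, the set
$$\{n\in\N\mid\rho(g(n)\Gamma,g(-n)\Gamma)<\epsilon\}$$
is $\Delta_{\ell,r}^*$.
\end{thm}
\begin{proof}
Let $n_1,\dots,n_r\in\Z$. The map $x\mapsto g(\sum_kn_kx_k)$ is adapted. Factor it as $h\gamma$ by Lemma \ref{Factor}, so that $g(\pm n_K)\Gamma=h(\pm t_K)\Gamma$. The vectors $\log h(\pm t_K)$ lie in a ball of $\g$ that does not depend on $r$, $g$ or the $n_k$. On this ball the map $\xi\mapsto\exp(\xi)\Gamma$ is uniformly continuous. So it is enough to find $K$ for which $\log h(t_K)-\log h(-t_K)$ is smaller than a fixed $\delta>0$ in every coordinate.

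The coordinates of $\log h$ are polynomials of degree at most $2\ell$ with bounded coefficients. After rescaling them, we apply Lemma \ref{Ramsey} to each coordinate in turn. This gives the required $K$ once $r$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Nil}]
Embed $X$ in $G/\Gamma$ with $G$ connected, simply connected and $2\ell$-step nilpotent, and let $T$ be translation by $\tau$. For every $g_0\in G$, the sequence $n\mapsto\tau^ng_0$ is adapted to the lower central series. Now apply Theorem \ref{PolyNil}.
\end{proof}

\section{A converse to Theorem \ref{Nil}}\label{SecConv}

Theorem \ref{Converse} is a consequence of the following statement.

\begin{thm}\label{ConvG}
Let $G$ be connected, simply connected and nilpotent, and let $T$ be translation on $G/\Gamma$ by an element $\tau$ that lies in no proper rational subgroup. If the point $x=\Gamma$ is $\Delta_\ell^*$-symmetric, then $G$ is $2\ell$-step nilpotent.
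\end{thm}

Indeed, embed the given minimal nilsystem in $G/\Gamma$ with $G$ connected and simply connected. Conjugate $\Gamma$ so that the symmetric point is the identity coset, and replace $G$ by the smallest rational subgroup containing $\tau$. By Theorem \ref{ConvG}, the system is then an orbit closure in a $2\ell$-step nilsystem.

For the rest of this section $(G_j)$ is the lower central series, and we assume that Theorem \ref{ConvG} fails. Symmetry passes to factors, so we may divide by $G_{2\ell+2}$. Thus, with $s=2\ell+1$,
$$G_s\neq\{1\},\qquad G_{s+1}=\{1\}.$$
Put $\alpha=\log\tau$. We will differentiate the identity of Lemma \ref{Words} along a family of ultrafilters $kq+z$, $k\in\Z$. This turns it into an identity between affine maps of a torus, which we can violate.

Let $\mathcal F$ be the group of adapted maps $f:\Z\to G$ with $f(0)=1$, topologized by the coefficients of $\log f$. Let $\mathcal F_\Gamma$ be the subgroup of $\Gamma$-valued maps. By Lemma \ref{Factor}, $\mathcal F/\mathcal F_\Gamma$ is compact. It is therefore homeomorphic to its injective continuous image
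$$\Omega=\{(f(k)\Gamma)_{k\in\Z}\mid f\in\mathcal F\}\subseteq(G/\Gamma)^\Z.$$

Let $\dot f\in\g$ be the coefficient of $k$ in $\log f(k)$. By the Baker--Campbell--Hausdorff formula, $f\mapsto\dot f$ is a homomorphism from $\mathcal F$ onto $(\g,+)$. The group
$$\Lambda=\{\dot\gamma\mid\gamma\in\mathcal F_\Gamma\}$$
is $\Ad(\Gamma)$-invariant and contains $\log\Gamma$. If $\Lambda_0\supseteq\log\Gamma$ is a lattice of rational vectors, then expanding $\log\gamma$ in binomial coefficients gives $\Lambda\subseteq\frac1{s!}\Lambda_0$. So $W=\g/\Lambda$ is a torus, and the image $W_j$ of $\g_j$ is a closed subtorus. We obtain a continuous surjection
$$D:\Omega\to W,\qquad D\big((f(k)\Gamma)_k\big)=\dot f+\Lambda.$$

Finally, let $Z$ be the closure of $\Z\alpha+\Lambda$ in $W$, and let
$$H=\{z\in\beta\Z\mid T^zx=T^{-z}x=x\}.$$
This is a closed subsemigroup of $\beta\Z$, and $-H=H$.

\begin{lem}\label{Tangent}
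To each $z\in H$ one can assign an endomorphism $L_z=1+A_z$ of the abstract group $W$ so that:
\begin{enumerate}[(a)]
\item $L_{z+z'}=L_zL_{z'}$.
\item $A_zW_i\subseteq W_{i+1}$, and for $\eta\in\g_i$,
$$A_z(\eta+\Lambda)\equiv\ulim{z}{n}\big(n[\alpha,\eta]+\Lambda\big)\pmod{W_{i+2}}.$$
\item For every $\xi\in Z$, the maps $a(\omega)=L_z\omega+\xi$ and $b(\omega)=L_{-z}\omega-\xi$ of $W$ satisfy $U_\ell(a,b)(0)=V_\ell(a,b)(0)$.
\end{enumerate}
\end{lem}
\begin{proof}
For each $n$ write $\tau^n=\epsilon_n\gamma_n$, with $\gamma_n\in\Gamma$ chosen to minimize the norm of $\log\epsilon_n$. Then $\ulim{z}{n}\epsilon_n=1$ for all $z\in H$. Define
$$L_z\omega=\ulim{z}{n}\Ad(\gamma_n)\omega.$$
Let $T^z$ act on sequences coordinatewise. For $y=(f(k)\Gamma)_k\in\Omega$ we have
$$T^zy=\ulim{z}{n}\big(\epsilon_n\gamma_nf(k)\Gamma\big)_k=\ulim{z}{n}\big(\gamma_nf(k)\gamma_n^{-1}\Gamma\big)_k.$$
Since $\Omega$ is compact and $D$ is continuous, it follows that $T^zy\in\Omega$ and $D(T^zy)=L_zD(y)$. As $D$ is onto, this proves (a).

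For $\eta\in\g_i$, modulo $\g_{i+2}$,
$$\Ad(\gamma_n)\eta-\eta\equiv[\log\gamma_n,\eta]\equiv n[\alpha,\eta]-[\log\epsilon_n,\eta].$$
The last term tends to $0$ along $z$, which proves (b).

For (c), choose $q\in\beta\Z$ with $\xi=\ulim{q}{m}(m\alpha+\Lambda)$. For $y=(f(k)\Gamma)_k\in\Omega$, the sequence
$$(T^{kq}y_k)_k=\ulim{q}{m}\big(\tau^{km}f(k)\Gamma\big)_k$$
lies in $\Omega$, and $D$ maps it to $D(y)+\xi$. Hence the maps
$$\hat a(y)=(T^{kq+z}y_k)_k,\qquad\hat b(y)=(T^{-(kq+z)}y_k)_k$$
preserve $\Omega$ and satisfy $D\hat a=aD$ and $D\hat b=bD$. Apply Lemma \ref{Words} with $p=kq+z$ for each $k$. It shows that $U_\ell(\hat a,\hat b)$ and $V_\ell(\hat a,\hat b)$ agree at the constant sequence $(x)_k$, whose image under $D$ is $0$. This gives (c).
\end{proof}

\begin{lem}\label{Torsion}
Let $w,w'\in H$ and $B=A_wA_{w'}-A_{w'}A_w$. Then $B^\ell\xi$ has finite order for every $\xi\in Z$.
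\end{lem}
\begin{proof}
Put $W_0=W\oplus\Z$. Let $\J_k$ be the set of endomorphisms of $W_0$ that map $W_i$ into $W_{i+k}$ for all $i\ge0$. Then $\J_j\J_k\subseteq\J_{j+k}$ and $\J_{s+1}=0$. Extend each $A_z$ by $0$ on $\Z$, and keep the notation $L_z=1+A_z$. By Lemma \ref{Tangent}(b), $A_z\in\J_1$ and $A_{-z}\equiv-A_z\pmod{\J_2}$. In particular $L_z$ is invertible and $B\in\J_2$.

The compact semigroup $H+w$ contains an idempotent $e=\bar w+w$, with $\bar w\in H$. The maps $L_e$ and $L_{-e}$ are idempotent and invertible, so both equal $1$. Thus $L_{\pm\bar w}=L_{\pm w}^{-1}$. Choose $\bar w'$ in the same way, and put $z=w+w'+\bar w+\bar w'$. For either sign,
$$A_{\pm z}=(A_{\pm w}A_{\pm w'}-A_{\pm w'}A_{\pm w})L_{\pm w}^{-1}L_{\pm w'}^{-1}\equiv B\pmod{\J_3}.$$

Define $\Xi\in\J_1$ by $\Xi(\omega,m)=(m\xi,0)$. Note that $\Xi\J_1=0$. The affine maps of Lemma \ref{Tangent}(c) are the restrictions to $W\times\{1\}$ of
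$$a=1+A_z+\Xi,\qquad b=1+A_{-z}-\Xi.$$
Write $U_j$ and $V_j$ for the words evaluated at these $a$ and $b$. We claim that for each $j\ge1$ there is $\kappa_j\in\N$ such that
\begin{equation}\label{Induction}
U_j\equiv V_j\equiv1+2^jB\pmod{\J_3},\qquad U_j-V_j\equiv\kappa_jB^j\Xi\pmod{\J_{2j+2}}.
\end{equation}
For $j=1$ the first part follows by expanding $ba$ and $ab$. The second part holds with $\kappa_1=2$, because
$$ba-ab=(A_{-z}A_z-A_zA_{-z})+(A_z+A_{-z})\Xi\equiv2B\Xi\pmod{\J_4}.$$
Assume \eqref{Induction} for $j$. Multiplying gives the first part for $j+1$. Since $d_j=U_j-V_j\in\J_{2j+1}$ and $\Xi B=0$,
$$U_{j+1}-V_{j+1}=V_jd_j-d_jV_j\equiv2^j(Bd_j-d_jB)\equiv2^j\kappa_jB^{j+1}\Xi\pmod{\J_{2j+4}}.$$
This proves the claim. As $\J_{2\ell+2}=0$, we get $U_\ell-V_\ell=\kappa_\ell B^\ell\Xi$. Evaluating at $(0,1)$ and using Lemma \ref{Tangent}(c), we find $\kappa_\ell B^\ell\xi=0$.
\end{proof}

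It remains to find $w$, $w'$ and $\xi$ contradicting Lemma \ref{Torsion}. We do so by prescribing limits along a chain of independent real numbers, a device used for polynomials in \cite[Section 4]{BZ}.

\begin{proof}[Proof of Theorem \ref{ConvG}]
The identity component of $Z$ is the image of a rational subspace $\mathfrak u\subseteq\g$, and $\alpha\in\mathfrak u+\R e$ for some $e\in\Lambda$. The space $\mathfrak u+\R e+\g_2$ is a rational subalgebra containing $\alpha$, so it equals $\g$. We can therefore choose $e_1,\dots,e_m\in\Lambda$ that project to a basis of $\g/\g_2$, with $e_1,\dots,e_{m-1}\in\mathfrak u$. After multiplying them by a suitable positive integer, all their iterated brackets lie in $\Lambda$. Write $\alpha\equiv\sum_i\alpha_ie_i\pmod{\g_2}$. The numbers $\alpha_i$ are linearly independent over $\Q$, since $\alpha$ lies in no proper rational subalgebra.

Because $\g_s\neq0$, there are indices $i_1,\dots,i_s$ such that the vectors
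$$\eta_1=e_{i_1},\qquad\eta_{j+1}=[e_{i_{j+1}},\eta_j]$$
satisfy $\eta_s\ne0$. Necessarily $i_1\neq i_2$, and exchanging these two indices only changes the sign of $\eta_s$. So we may assume that $\eta_1\in\mathfrak u$.

Let $Y$ be the orbit closure of $(x,x)$ under $T\times T^{-1}$. It is minimal and has only countably many continuous eigenvalues. Let $\mathbb F\subseteq\R$ be a countable field containing the $\alpha_i$ and every $\lambda$ for which $e^{2\pi i\lambda}$ is such an eigenvalue. Choose real numbers $\theta_1,\dots,\theta_s$ that are algebraically independent over $\mathbb F$. No non-trivial integer combination of the numbers $\alpha_i\theta_j$ lies in $\mathbb F$. Hence the rotation of $\T^{ms}$ by $(\alpha_i\theta_j)_{i,j}$ is minimal and shares no non-trivial eigenvalue with $Y$. Its product with $Y$ is therefore minimal.\footnote{Let $Y'$ be a minimal subset of $Y\times\T^{ms}$, and let $K$ be the group of translations of the second coordinate that preserve $Y'$. The fibers of $Y'$ over $Y$ are cosets of $K$. So $\T^{ms}/K$ is a factor of $Y$, and it must be trivial.} Consequently the limits of $n\alpha_i\theta_j$ in $\T$ along an ultrafilter from $H$ can be prescribed arbitrarily.

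Choose $w,w'\in H$ so that, for $1\le j<s$,
$$\ulim{w'}{n}n\alpha_{i_{j+1}}\theta_j=\theta_{j+1}\ \text{ if $j$ is odd},\qquad
\ulim{w}{n}n\alpha_{i_{j+1}}\theta_j=\theta_{j+1}\ \text{ if $j$ is even},$$
and so that all the other limits of $n\alpha_i\theta_j$ along $w$ and $w'$ are $0$. Put $\omega_j=\theta_j\eta_j+\Lambda\in W_j$. By Lemma \ref{Tangent}(b), for $z\in H$,
$$A_z\omega_j\equiv\sum_i\Big(\ulim{z}{n}n\alpha_i\theta_j\Big)[e_i,\eta_j]\pmod{W_{j+2}}.$$
The right side is well defined because $[e_i,\eta_j]\in\Lambda$. Thus, for odd $j<s$,
$$A_{w'}\omega_j\in\omega_{j+1}+W_{j+2},\qquad A_w\omega_j\in W_{j+2},\qquad A_w\omega_{j+1}\in\omega_{j+2}+W_{j+3}.$$
It follows that $B$ maps $\omega_j+W_{j+1}$ into $\omega_{j+2}+W_{j+3}$ for such $j$, and hence $B^\ell\omega_1=\omega_s$. Now $\omega_1\in Z$, since $\eta_1\in\mathfrak u$. But $\omega_s$ has infinite order, since $\theta_s$ is irrational and $\eta_s\in\Lambda\setminus\{0\}$. This contradicts Lemma \ref{Torsion}.
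\end{proof}

\section{Pro-nilsystems and the sets $\mathcal S(x,\epsilon)$}\label{SecChar}

A factor map between minimal systems is \emph{almost one-to-one} if some fiber is a singleton. In that case the singleton fibers lie over a dense $G_\delta$ set. We first prove a result that needs no distality.

\begin{thm}\label{Minimal}
If the $\Delta_{\ell,0}^*$-symmetric points of a minimal system $(X,T)$ form a non-meager set, then $(X,T)$ is an almost one-to-one extension of a $2\ell$-step pro-nilsystem.
\end{thm}

Let $\pi:X\to X_\infty$ be the map onto the maximal factor of order $\infty$. This factor is an inverse limit of minimal nilsystems \cite[Theorem 3.6]{DDMSY}. Write $F_x=\pi^{-1}(\pi(x))$. The next lemma restates part of \cite[Theorem A]{GHSWY}.

\begin{lem}\label{Saturation}
Let $d\ge2$. For a dense set of $x\in X$, the orbit closure of $(x,\dots,x)$ under $T\times T^2\times\dots\times T^d$ contains $F_x\times\dots\times F_x$.
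\end{lem}
\begin{proof}
The cited theorem provides minimal almost one-to-one extensions $\sigma:X^*\to X$ and $\varsigma:X_\infty^*\to X_\infty$, and a factor map $\pi^*:X^*\to X^*_\infty$ with $\pi\sigma=\varsigma\pi^*$, with the following property. For $x^*$ in a dense $G_\delta$ set, the orbit closure of $(x^*,\dots,x^*)$ under $T\times\dots\times T^d$ is a union of fibers of $\pi^*\times\dots\times\pi^*$.

The points $x^*$ for which $\pi^*(x^*)$ is alone in its $\varsigma$-fiber form a non-empty invariant $G_\delta$ set, which is dense by minimality. For such a point, $\sigma$ maps the $\pi^*$-fiber through $x^*$ onto $F_{\sigma(x^*)}$. So $x=\sigma(x^*)$ works whenever $x^*$ lies in both $G_\delta$ sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Minimal}]
Suppose that $\pi$ is not almost one-to-one. Then all its fibers have diameter greater than some $\delta>0$. Indeed, the points of $X_\infty$ whose fiber has diameter less than $\eta$ form an open set. If there were arbitrarily small fibers, this set would be dense for every $\eta$, because finitely many powers of $T$ suffice to bring any point into a given non-empty open set. Baire's theorem would then give a singleton fiber.

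For $M\in\N$, let $O_M$ be the open set of all $x$ for which some $n\in\N$ satisfies
$$\rho(T^{jn}x,T^{-jn}x)>\delta\quad\text{for }j=1,\dots,M.$$
We show that $O_M$ is dense. Take $x$ as in Lemma \ref{Saturation} with $d=2M+1$, and take $y,y'\in F_x$ with $\rho(y,y')>\delta$. There is $n\in\Z$ such that $T^{jn}x$ is as close as we like to $y'$ for $1\le j\le M$, to $x$ for $j=M+1$, and to $y$ for $M+1<j\le d$. Clearly $n\ne0$. The point $T^{(M+1)n}x$ is close to $x$, and $|n|$ witnesses that it lies in $O_M$.

Now let $x$ belong to the dense $G_\delta$ set $\bigcap_MO_M$. For each $r\geq 2^\ell$, the set $\mathcal S(x,\delta)$ misses some progression $\{n,2n,\dots,2^{r+1}n\}$, and this progression contains $D_\ell((2^kn)_{k=1}^r)$. So $x$ is not $\Delta_{\ell,0}^*$-symmetric. This contradicts the hypothesis, and therefore $\pi$ is almost one-to-one.

By uniform continuity, factor maps send symmetric points to symmetric points. Hence each nilsystem in the inverse limit $X_\infty$ has a $\Delta_\ell^*$-symmetric point. By Theorem \ref{Converse}, each of them is isomorphic to a $2\ell$-step nilsystem.
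\end{proof}

For $\ell=1$, the two notions of symmetry coincide in distal systems.

\begin{prop}\label{EllOne}
In a distal system, every $\Delta_1^*$-symmetric point is $\Delta_{1,0}^*$-symmetric.
\end{prop}
\begin{proof}
Let $x$ be $\Delta_1^*$-symmetric, and let $Y$ be the orbit closure of $y_0=(x,x)$ under $S=T\times T^{-1}$. By distality, $Y$ is minimal. Let $\phi$ be the map onto its maximal equicontinuous factor, and give that factor an invariant metric.

Suppose that $\phi(y)=\phi(y_0)$. By Veech's theorem \cite{Ve}, there are a point $y'$ and a net $(n_i)$ such that $S^{n_i}y_0\to y'$ and $S^{-n_i}y'\to y$. So, for some $p\in\beta\Z$,
$$y=S^{-p}S^py_0=(T^{p_1}x,T^{-p_1}x).$$
By Lemma \ref{Words}, $y$ lies on the diagonal.

Let $\epsilon>0$. By compactness there is $\eta>0$ such that the two coordinates of $y\in Y$ are less than $\epsilon$ apart whenever $\phi(y)$ is within $\eta$ of $\phi(y_0)$. If $r$ is large, then for any $n_1<\dots<n_r$ two of the points $\phi(S^{n_k}y_0)$ are within $\eta$ of each other. By invariance of the metric, the corresponding difference $n_j-n_i$ lies in $\mathcal S(x,\epsilon)$.
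\end{proof}

\begin{proof}[Proof of Theorem \ref{Char}]
(i)$\implies$(ii): Given $\epsilon$, there are a $2\ell$-step nilsystem in the inverse limit and $\epsilon'>0$ such that points whose images are $\epsilon'$-close are themselves $\epsilon$-close. Apply Theorem \ref{Nil} to that nilsystem.

(ii)$\implies$(iii) and (iii)$\implies$(iv) are immediate.

(iii)$\implies$(i): For an almost one-to-one map between minimal systems, any two points in the same fiber are proximal. Since $X$ is distal, the factor map in Theorem \ref{Minimal} is an isomorphism.

For $\ell=1$, (iv)$\implies$(iii) follows from Proposition \ref{EllOne}.
\end{proof}

\section{Applications to measure preserving systems}\label{SecApp}

We need two known facts about a generalized polynomial $v$.
\begin{enumerate}[(A)]
\item $\Z$ splits into finitely many sets, on each of which $v$ is either bounded or tends to infinity in density. See \cite[Proposition 10.2]{Le2} and \cite[Subsection 2.3]{BHKS}.
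\item If $|v(n)|\to\infty$ outside a set of zero density, then $(\lambda v(n))$ is well distributed modulo $1$ for all but countably many $\lambda\in\R$ \cite[Theorem A]{BHKS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Khin}]
Write $\mu(A\cap T^{-k}A)=\hat\sigma(k)$, and split the spectral measure $\sigma$ into its discrete part $\sigma_d$ and its continuous part $\sigma_c$. Then $\sigma_d(\T)\ge\sigma(\{0\})\ge\mu^2(A)$.

By (A), there is $M\in\N$ such that $\{n\mid M<|v(n)|<M'\}$ has zero density for every $M'$. Put
$$\tilde v(n)=v(n)+n\cdot1_{|v(n)|\le M}.$$
This is a generalized polynomial, because $1_{k=0}=1+\lfloor\sqrt2k\rfloor+\lfloor-\sqrt2k\rfloor$ for $k\in\Z$. It satisfies the hypothesis of (B). As $\sigma_c$ has no atoms, dominated convergence shows that the averages of
$$|\hat\sigma_c(\tilde v(n))|^2=\iint e^{2\pi i\tilde v(n)(\lambda-\lambda')}\,d\sigma_c(\lambda)\,d\sigma_c(\lambda')$$
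tend to $0$ along any sequence of intervals whose lengths tend to infinity. So the set $E=\{n\in\N\mid|\hat\sigma_c(\tilde v(n))|\ge\epsilon/2\}$ has zero upper Banach density.

Choose finitely many $\lambda_i\in\R$ and $\eta>0$ such that $\max_i\|\lambda_ik\|<\eta$ implies $\operatorname{Re}\hat\sigma_d(k)>\mu^2(A)-\epsilon/2$. By Theorem \ref{GP} and the finite intersection property of $\Delta_{\ell,0}^*$ sets \cite[Proposition 3.5]{BZ}, the set
$$R=\mathcal R\Big(\frac v{M+1},\frac1{M+1}\Big)\cap\bigcap_i\mathcal R(\lambda_iv,\eta)$$
is $\Delta_{\ell,0}^*$. If $n\in R\setminus E$, then $M+1$ divides $v(n)$, so either $v(n)=0$ or $v(n)=\tilde v(n)$. In both cases $\hat\sigma(v(n))>\mu^2(A)-\epsilon$.
\end{proof}

Furstenberg's correspondence principle now gives an extension of \cite[Corollary 1.9]{BZ}.

\begin{cor}
If $E\subseteq\N$ has positive upper Banach density and $v\in\G_{2\ell-1}$ is integer valued, then $\{n\in\N\mid v(n)\in E-E\}$ is A-$\Delta_{\ell,0}^*$.
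\end{cor}

Theorem \ref{Nil} compares a multiple correlation with its mirror image.

\begin{cor}
Let $(X,\mathcal A,\mu,T)$ be ergodic and invertible, let $k\le2\ell$, and let $A_0,\dots,A_k\in\mathcal A$. For every $\epsilon>0$, the set
$$\Big\{n\in\N\ \Big|\ \Big|\mu\Big(\bigcap_{j=0}^kT^{-jn}A_j\Big)-\mu\Big(\bigcap_{j=0}^kT^{-jn}A_{k-j}\Big)\Big|<\epsilon\Big\}$$
is A-$\Delta_{\ell,0}^*$.
\end{cor}
\begin{proof}
If the first measure is $c(n)$, then the second is $c(-n)$. By the Bergelson--Host--Kra decomposition (\cite[Theorem 1.9]{BHK}; see also \cite{MR} for distinct sets), there are a point $y$ of a $k$-step nilsystem $(Y,S)$ and $\varphi\in C(Y)$ such that $|c(n)-\varphi(S^ny)|<\epsilon/3$ outside a subset of $\Z$ of zero upper Banach density. Apply Theorem \ref{Nil} to the orbit closure of $y$.
\end{proof}

\section{Theorem \ref{Char} cannot be improved}\label{SecEx}

We first show that condition (iv) is too weak when $\ell\ge2$.

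\begin{prop}
There is a minimal distal system that is not an inverse limit of nilsystems, although all its points are $\Delta_\ell^*$-symmetric for every $\ell\ge2$.
\end{prop}
\begin{proof}
Furstenberg \cite{Fu} constructed a minimal homeomorphism $T(y,z)=(y+\alpha,z+\varphi(y))$ of $\T^2$ that is not uniquely ergodic. It is distal. It is not an inverse limit of nilsystems, since a minimal system of that kind is uniquely ergodic.

For $p\in\beta\Z$ we have $T^p(y,z)=(y+\beta_p,z+\psi_p(y))$ for some function $\psi_p$, and $\beta_{-p}=-\beta_p$. So $U_1=T^{-p}T^p$ and $V_1=T^pT^{-p}$ both have the form $(y,z)\mapsto(y,z+\psi(y))$. Such maps commute. Hence $U_2=V_2$, and then $U_\ell=V_\ell$ for all $\ell\ge2$. Lemma \ref{Words} completes the proof.
\end{proof}

Next we show that distality cannot be omitted. The example is the period-doubling subshift.

\begin{prop}
There is a minimal system that is not distal and satisfies condition (ii) of Theorem \ref{Char} for every $\ell\in\N$.
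\end{prop}
\begin{proof}
Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$. Define $\omega\in\{0,1\}^\Z$ by $\omega(0)=0$ and $\omega(n)\equiv\nu(n)\pmod2$ for $n\neq0$. Let $X$ be the orbit closure of $\omega$ under the shift $T$. We have $\omega(k+4^jm)=\omega(k)$ whenever $m$ is odd and $|k|<4^j$, so $X$ is minimal. The points $T^{2\cdot4^j}\omega$ converge to a sequence that differs from $\omega$ only at $0$, so $X$ is not distal.

Every $\Delta_{1,r}^*$ set is $\Delta_{\ell,2^{\ell-1}r}^*$ \cite[Proposition 3.5]{BZ}, so it suffices to treat $\ell=1$. Fix $M\in\N$, choose $j$ with $2^j>2M$, and let $r=2^{j+1}+1$. Given $y\in X$ and $n_1<\dots<n_r$, we must find $n\in D_1((n_i)_{i=1}^r)$ with $y(k+n)=y(k-n)$ for all $|k|\le M$. Only finitely many coordinates of $y$ are involved, so we may assume that $y(k)=\omega(h+k)$ for some $h\in\Z$.

Three of the $n_i$ are congruent modulo $2^j$. Their three differences have valuation at least $j$. These valuations are not all equal, since one difference is the sum of the other two. At most one of the numbers $h+k$, $|k|\le M$, has valuation at least $j$. So one of the three differences, say $n$, satisfies $\nu(n)\neq\nu(h+k)$ for all $|k|\le M$. Then
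$$\nu(h+k+n)=\min\{\nu(h+k),\nu(n)\}=\nu(h+k-n),$$
as required.
\end{proof}

We do not know how to describe the larger class that appears when $\ell\geq2$.

\begin{question}
For $\ell\ge2$, which minimal distal systems consist entirely of $\Delta_\ell^*$-symmetric points?
\end{question}

\begin{thebibliography}{99}
\small
\bibitem{BHKM} V. Bergelson, I. J. H{\aa}land Knutson and R. McCutcheon, IP-systems, generalized polynomials and recurrence, \emph{Ergodic Theory Dynam. Systems} 26 (2006).
\bibitem{BHKS} V. Bergelson, I. J. H{\aa}land Knutson and Y. Son, An extension of Weyl's equidistribution theorem to generalized polynomials and applications, arXiv:1911.05938.
\bibitem{BHK} V. Bergelson, B. Host and B. Kra, Multiple recurrence and nilsequences, \emph{Invent. Math.} 160 (2005).
\bibitem{BL} V. Bergelson and A. Leibman, IP$_r^*$-recurrence and nilsystems, \emph{Adv. Math.} 339 (2018); arXiv:1604.02489.
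\bibitem{BZ} V. Bergelson and R. Zelada, Iterated differences sets, diophantine approximations and applications, arXiv:2010.02325.
\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.
\bibitem{DDMSY} P. Dong, S. Donoso, A. Maass, S. Shao and X. Ye, Infinite-step nilsystems, independence and complexity, \emph{Ergodic Theory Dynam. Systems} 33 (2013).
\bibitem{Do} S. Donoso, Enveloping semigroups of systems of order $d$, \emph{Discrete Contin. Dyn. Syst.} 34 (2014).
\bibitem{Fu} H. Furstenberg, Strict ergodicity and transformation of the torus, \emph{Amer. J. Math.} 83 (1961).
\bibitem{GHSWY} E. Glasner, W. Huang, S. Shao, B. Weiss and X. Ye, Topological characteristic factors and nilsystems, \emph{J. Eur. Math. Soc.} 27 (2025); arXiv:2006.12385.
\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, An inverse theorem for the Gowers $U^{s+1}[N]$-norm, \emph{Ann. of Math.} 176 (2012).
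\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech compactification}, de Gruyter, 1998.
\bibitem{HK} B. Host and B. Kra, \emph{Nilpotent structures in ergodic theory}, American Mathematical Society, 2018.
\bibitem{HKM} B. Host, B. Kra and A. Maass, Nilsequences and a structure theorem for topological dynamical systems, \emph{Adv. Math.} 224 (2010).
\bibitem{HSY} W. Huang, S. Shao and X. Ye, Nil Bohr-sets and almost automorphy of higher order, \emph{Mem. Amer. Math. Soc.} 241 (2016).
\bibitem{KLRT} A. Kanigowski, M. Lema\'nczyk, F. K. Richter and J. Ter\"av\"ainen, On the local Fourier uniformity problem for small sets, arXiv:2310.05528.
\bibitem{Le1} A. Leibman, Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold, \emph{Ergodic Theory Dynam. Systems} 25 (2005).
\bibitem{Le2} A. Leibman, A canonical form and the distribution of values of generalized polynomials, \emph{Israel J. Math.} 188 (2012).
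\bibitem{Ma} A. I. Mal'cev, Nilpotent semigroups, \emph{Uch. Zap. Ivanov. Gos. Ped. Inst.} 4 (1953).
\bibitem{MR} J. Moreira and F. K. Richter, A spectral refinement of the Bergelson--Host--Kra decomposition and new multiple ergodic theorems, arXiv:1609.03631.
\bibitem{NT} B. H. Neumann and T. Taylor, Subsemigroups of nilpotent groups, \emph{Proc. Roy. Soc. London Ser. A} 274 (1963).
\bibitem{QZ} J. Qiu and J. Zhao, Top-nilpotent enveloping semigroups and pro-nilsystems, arXiv:1911.05435.
\bibitem{Ve} W. A. Veech, The equicontinuous structure relation for minimal abelian transformation groups, \emph{Amer. J. Math.} 90 (1968).
\end{thebibliography}

\end{document}
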